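\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{A study of the equivalence between isotropic Lie-type commutation relations and Heisenberg's}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Commutation relations of first order in finitely many dynamical variables, with a nondegenerate constant term, are studied under an arbitrary completely reducible symmetry group. It is proved that all of them reduce to Heisenberg's by an invertible, polynomial and covariant change of variables if and only if the group fixes no nonzero vector of phase space. For one irreducible multiplet, and for any number of Galilean particles, it is also determined exactly when no change of variables is needed.
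\end{abstract}

{\it ``Mathematics is the art of giving the same name to different things.''}

Henri Poincar\'e.

\section{Introduction}

Since the work of Snyder \cite{Sn}, a recurrent way of building a smallest length into quantum mechanics has been to modify the relations
\begin{equation}\label{heis}
[X_i,P_j]=i\delta_{ij},\qquad [X_i,X_j]=[P_i,P_j]=0
\end{equation}
so that the coordinates no longer commute. The mildest modification, after adding constants, is to add terms linear in the dynamical variables. Usera \cite{Us} showed that for one particle in three dimensions, invariance under $SO(3)$ removes all such terms.

That result sits within the classification of kinematical Lie algebras, due to Bacry and Nuyts \cite{BN} in three dimensions and extended to all dimensions by Figueroa-O'Farrill and Andrzejewski (see \cite{FO}). Recently Figueroa-O'Farrill and Lorenzo-Naveiro \cite{FL} have admitted three scalar generators, and Bieliavsky and Boulanger \cite{BB} have replaced the rotations by more general Lie algebras. These works allow brackets that I shall not consider, but all of them keep just two copies of the vector representation. With more copies Usera's conclusion is false as it stands. Amorim \cite{Am}, and Gnatenko and Tkachuk \cite{GT}, obtain isotropic noncommuting coordinates by adding canonical pairs.

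I shall prove the form of the no-go theorem that holds for any number of particles, in any dimension, and for any compact or otherwise completely reducible group. It says that isotropic first-order relations are always Heisenberg's, written in other polynomial variables which transform in the same way (Theorems \ref{T1} and \ref{T2}). I then find how far the literal conclusion of \cite{Us} extends, first in the symmetry group (Theorem \ref{T3}) and then in the number of particles (Theorems \ref{T4} and \ref{T5}).

The closest mathematical antecedent is Dixmier's theorem that the primitive quotients of the enveloping algebra of a complex nilpotent Lie algebra are Weyl algebras \cite[\S4.7]{Di}. Gotay and Grabowski \cite{GG} applied it to quantisation, and McConnell \cite{Mc} described the simple quotients in the completely solvable case. For the trivial group, Theorem \ref{T1} is close to this theory. An abstract isomorphism, however, turns the rotations into polynomial automorphisms of the Weyl algebra, and it gives no reason why the canonical variables should be vectors. Here they are constructed Hermitian and covariant, and nilpotency is not assumed.

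\section{Noncommutativity and covariance}

Collect all positions and momenta in a list of Hermitian variables $Z_1,\dots,Z_{2n}$, and suppose that
\begin{equation}\label{rel}
[Z_a,Z_b]=i\omega_{ab}+ic_{ab}^{\,e}Z_e ,
\end{equation}
with real coefficients and $\omega$ an invertible skew matrix. Repeated indices are summed. Let $M$ be the real span of the $Z_a$, and write $\{A,B\}=-i[A,B]$. Then (\ref{rel}) reads
\[
\{x,y\}=\omega(x,y)+c(x,y),\qquad x,y\in M .
\]
Consistency means that $E=\RR1\oplus M$ is a Lie algebra. Equivalently, $\g=(M,c)$ is a Lie algebra and
\begin{equation}\label{coc}
\omega(c(x,y),z)+\omega(c(y,z),x)+\omega(c(z,x),y)=0 .
\end{equation}
I call consistent relations (\ref{rel}) a \emph{system}. Write $\g'=c(M,M)$, and let $\A$ be the complex unital $*$-algebra defined by (\ref{rel}). For $c=0$ it is the Weyl algebra $\W$.

Throughout, $G$ is a group of linear maps of $M$ preserving $\omega$ and $c$. It is assumed \emph{completely reducible}: every $G$-stable subspace has a $G$-stable complement. Finite groups, compact groups and connected semisimple groups, such as the proper Lorentz group, all qualify.

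A system is \emph{covariantly canonical} if there is a $G$-equivariant linear map $x\mapsto\hat x$ from $M$ to the Hermitian elements of $\A$ such that
\[
\{\hat x,\hat y\}=\omega(x,y)\quad\text{and the $\hat x$ generate $\A$.}
\]
The $\hat Z_a$ are then polynomials in the $Z_a$, and conversely. Since $\W$ is simple, this is the same as a $G$-equivariant $*$-isomorphism $\W\cong\A$.

Besides textbook Lie theory, I shall use four known facts.
\begin{enumerate}
\item[(F1)] Ordered monomials form a basis of $\A$, as do symmetrised monomials, and degrees add under multiplication. This is the Poincar\'e--Birkhoff--Witt theorem, and it holds for degenerate $\omega$ too.
\item[(F2)] $\W$ is simple, its centre is $\CC$, and each of its derivations has the form $\{h,\cdot\}$ \cite[\S4.6]{Di}.
\item[(F3)] A real Lie algebra with a nondegenerate form satisfying (\ref{coc}), in which every $\ad x$ is traceless, is solvable (Chu \cite{Ch}; Lichnerowicz and Medina \cite{LM}).
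\item[(F4)] A completely reducible group of automorphisms of a real solvable Lie algebra leaves some Cartan subalgebra stable (Borel and Mostow \cite{BM}).
\end{enumerate}
In (F2), I \emph{normalise} $h$ by requiring that its expansion in symmetrised monomials have no constant term. The normalised $h$ is unique. It therefore depends linearly and $G$-equivariantly on the derivation, and it is Hermitian if the derivation commutes with $*$.

\paragraph{The trace.}
Put $\tau_a=c_{ab}^{\,b}$, the trace of $\ad Z_a$. For commuting variables $\xi_a$, let
\[
\Pi_{ab}(\xi)=\omega_{ab}+c_{ab}^{\,e}\xi_e,\qquad p=\operatorname{Pf}\Pi,\qquad L_a=\Pi_{ab}\,\partial/\partial\xi_b .
\]
The Jacobi identity says that $L_a\Pi_{bd}=c_{ab}^{\,e}\Pi_{ed}+c_{ad}^{\,e}\Pi_{be}$. Differentiating the rule $\operatorname{Pf}(T\Pi T^t)=\det T\operatorname{Pf}\Pi$ at $T=1$, we get
\begin{equation}\label{pf}
L_a\,p=\tau_a\,p,\qquad p(0)\neq0 .
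\end{equation}

Suppose $\tau\neq0$. Symmetrisation turns $L_a$ into $\{Z_a,\cdot\}$, so it turns $p$ into a nonzero element $\tilde p\in\A$ with $Z_a\tilde p=\tilde p\,(Z_a+i\tau_a)$. This element is not a scalar, and $\tilde p\A$ is a two-sided ideal, which is proper because degrees add. Thus $\A$ is not simple.

Suppose from now on that $\tau=0$. Since $\Pi$ is invertible near the origin, (\ref{pf}) shows that \emph{the polynomial $p$ is constant}. Also, $\g$ is solvable by (F3). I construct the canonical variables in two stages.

\paragraph{The nilpotent case.}
Assume that $\g$ is nilpotent, and argue by induction on $\dim M$. The inductive step is the usual central reduction of symplectic Lie algebras (see Baues and Cort\'es \cite{BC}). To preserve covariance, a whole multiplet of canonical pairs has to be split off at once.

If $c=0$ there is nothing to prove. Otherwise let $I$ be the last nonzero term of the lower central series of $\g$. It is $G$-stable and central in $\g$. By (\ref{coc}) a central element is $\omega$-orthogonal to $\g'$, so
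\[
I\subset\g'\subset I^\perp .
\]
Hence $K=I^\perp/I$ carries a smaller nilpotent $G$-invariant system, with algebra $\A_K$.

Choose a $G$-stable complement $Y$ to $I^\perp$, and bases $y_a$ of $Y$ and $z_a$ of $I$ with $\omega(y_a,z_b)=\delta_{ab}$. Then $\{y_a,z_b\}=\delta_{ab}$. After the covariant replacement
\begin{equation}\label{iso}
y_a\longmapsto y_a+\tfrac12\,\omega(y_a,y_b)\,z_b ,
\end{equation}
$\omega$ vanishes on $Y$. As a symplectic $G$-module, $M$ is the orthogonal sum of $Y\oplus I$ and $K$.

Let $\B\subset\A$ be the subalgebra generated by $I^\perp$. The $z_a$ are central in $\B$, and $\B/(z)=\A_K$ by (F1). The derivations $\{y_a,\cdot\}$ preserve $\B$, because $\g'\subset I^\perp$. Adjoin central Hermitian indeterminates $s_a$ that transform like the $z_a$, and consider the $\CC[s]$-linear derivation
\[
\delta=s_a\{y_a,\cdot\}\quad\text{of }\B[s].
\]
It commutes with $G$ and with $*$. Since $E$ is nilpotent, a power of $\delta$ kills each generator, so $e^\delta$ is a well-defined automorphism of $\B[s]$. It sends $z_a-s_a$ to $z_a$, and therefore induces an equivariant $*$-isomorphism
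\begin{equation}\label{split}
\B=\B[s]/(z-s)\ \longrightarrow\ \B[s]/(z)=\A_K[s],\qquad z_a\longmapsto s_a .
\end{equation}
The $y_a$ need not commute for this. By (\ref{split}) and the induction hypothesis,
\[
\B=\W_K\otimes\CC[z],
\]
where $\W_K$ is a Weyl algebra whose Hermitian canonical generators transform as $K$.

Let $\partial_a=\partial/\partial z_a$ in this factorisation. The derivation $\{y_a,\cdot\}-\partial_a$ of $\B$ kills $\CC[z]$. Its restriction to $\W_K$ is a polynomial in $z$ whose coefficients are derivations of $\W_K$. By (F2) it equals $\{h_a,\cdot\}$ for a unique $h_a\in\B$ with normalised coefficients. The elements $y'_a=y_a-h_a$ are Hermitian, transform like the $y_a$, and satisfy
\[
\{y'_a,A\}=\partial_aA\qquad(A\in\B).
\]
In particular they commute with $\W_K$.

It remains to make them commute with each other. The element $F_{ab}=\{y'_a,y'_b\}$ lies in $\B$. It commutes with $\B$ because $[\partial_a,\partial_b]=0$, so it is a real polynomial in $z$. The Jacobi identity gives $\partial_aF_{be}+\partial_bF_{ea}+\partial_eF_{ab}=0$. Consequently the polynomials
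\[
f_b(z)=\int_0^1 t\,z_aF_{ab}(tz)\,dt
\]
satisfy $\partial_af_b-\partial_bf_a=F_{ab}$, and they transform like the $y_b$. The elements $y'_a-f_a(z)$ therefore commute. Together with the $z_a$ and the generators of $\W_K$, they obey the canonical relations of $Y\oplus I\oplus K\cong M$. They generate $\B$ and then the $y_a$, hence all of $\A$. This completes the induction.

\paragraph{The solvable case.}
By (F4), $E$ has a $G$-stable Cartan subalgebra $\h$, which contains $1$. Decompose $E_\CC$ into the generalised root spaces $E_\alpha$ of $\h$. Then $E=\h\oplus\m$, where $\m_\CC=\bigoplus_{\alpha\neq0}E_\alpha$. The subspace $\m$ is $G$-stable and lies in $\{E,E\}$.

I first arrange that $\m\subset M$. Take a $G$-stable complement to $\RR1$ that contains $\m$. It consists of the elements $x+\lambda(x)$, for some invariant linear form $\lambda$ on $M$. In these shifted variables $c$ is unchanged, and $\omega$ becomes $\omega'=\Pi(-\lambda)$. Write $\omega'(x,y)=\omega((1+S)x,y)$. The operator $S$ commutes with $G$ and satisfies $\omega(Sx,y)=\omega(x,Sy)$. As $p$ is constant, $\det(1+tS)=1$ for all $t$, so $S$ is nilpotent. The polynomial $(1+S)^{1/2}$ is then an equivariant isomorphism of $(M,\omega')$ with $(M,\omega)$. It therefore suffices to treat the shifted system, and I assume $\m\subset M$.

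Next I pass to the nilshadow of $E$, a construction of Auslander and Green \cite{AG}. Extend each root $\alpha$ to $E$ by zero on $\m$. By Lie's theorem these extensions are the diagonal entries of $\ad$ in a triangular form, so they vanish on $\{E,E\}$ and on $1$. For $x\in E$, let $D_x$ act on $E_\alpha$ as the scalar $\alpha(x)$. The $D_x$ are commuting real derivations of $E$, and they depend linearly and equivariantly on $x$. Moreover,
\begin{equation}\label{D}
D_xE\subset\m,\qquad D_x=0\ \text{ for }x\in\RR1+\g'+\m .
\end{equation}

Form the semidirect product of $E$ with the abelian algebra of the $D_x$. By (\ref{D}), the elements $x-D_x$ form a subalgebra of it. Transported to $E$, their bracket is
\begin{equation}\label{shadow}
\{x,y\}_0=\{x,y\}-D_xy+D_yx .
\end{equation}
This Lie algebra is nilpotent. Indeed, the semidirect product is solvable, so all the operators $\ad x-D_x$ on $E_\CC$ are simultaneously triangular. They are nilpotent for $x\in\h$ and for $x\in\m$, hence for every $x$. Since $\ad(x-D_x)$ maps the whole semidirect product into $E$, it is nilpotent as well, and Engel's theorem applies.

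As $\m\subset M$, the constant term of (\ref{shadow}) is still $\omega$. So (\ref{shadow}) is a nilpotent $G$-invariant system, and its algebra $\A_0$ is equivariantly $*$-isomorphic to $\W$ by the first stage. I now show that $\A\cong\A_0$.

Each $D_x$ is also a derivation of (\ref{shadow}), and it extends to a diagonalisable derivation of $\A_0$. In particular $D_x^2A=0$ implies $D_xA=0$, so
\begin{equation}\label{ss}
D_xA\in\CC\ \Longrightarrow\ D_xA=0 .
\end{equation}
By (F2), $D_x=\{q_x,\cdot\}_0$ with $q_x$ normalised. Since $D_x$ and $D_y$ commute, $D_xq_y$ is central, and (\ref{ss}) gives $\{q_x,q_y\}_0=0$. Put $\Phi(x)=x+q_x$ for $x\in M$. By (\ref{shadow}) and (\ref{D}),
\[
\{\Phi(x),\Phi(y)\}_0=\{x,y\}_0+D_xy-D_yx=\omega(x,y)+\Phi(c(x,y)).
\]
Hence $\Phi$ extends to an equivariant $*$-homomorphism $\A\to\A_0$.

To see that it is bijective, let $U=\{x\in M:D_x=0\}$, and complete a basis of $U$ to one of $M$ by $t_1,\dots,t_k$. By (\ref{D}), $U$ contains the linear parts of both brackets. There are therefore derivations $d_j$ of $\A_0$ with $d_jU=0$ and $d_jt_l=\delta_{jl}$. They commute with every $D_x$, as one checks on generators. Write $d_j=\{w_j,\cdot\}_0$. Then $D_xw_j$ is central, so it vanishes by (\ref{ss}), and
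\[
d_jq_x=\{w_j,q_x\}_0=-D_xw_j=0 .
\]
On ordered monomials with the $t$'s placed last, $d_j$ acts as $\partial/\partial t_j$. Thus $q_x$ is a polynomial in the elements of $U$ alone. Since $\Phi$ is the identity on $U$, it sends each ordered monomial of $\A$ to the same monomial of $\A_0$ plus terms of lower degree in the $t$'s. By (F1) it is bijective. We have proved:

\begin{theorem}\label{T1}
For a system invariant under a completely reducible group $G$, the following are equivalent: \emph{(a)} it is covariantly canonical; \emph{(b)} its algebra $\A$ is simple; \emph{(c)} $c_{ab}^{\,b}=0$ for every $a$.
\end{theorem}

\paragraph{Isotropy.}
The trace $\tau$ is an invariant linear form on $M$, and $\omega$ converts it into an invariant vector. If $G$ fixes no nonzero vector, condition (c) is automatic.

Conversely, suppose that $G$ fixes some $x\neq0$. The invariant form $\omega(x,\cdot)$ vanishes on a $G$-stable complement to the fixed vectors, so there is a fixed $y$ with $\omega(x,y)=1$. Put $c(x,y)=y$, and let the $\omega$-orthogonal complement of their plane be central in $\g$. This is an invariant system with $\tau(x)=1$. We reach the main result.

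\begin{theorem}\label{T2}
Let $G$ be a completely reducible group of linear maps preserving $\omega$. Every $G$-invariant system with constant term $\omega$ is covariantly canonical if and only if $G$ fixes no nonzero vector of $M$.
\end{theorem}

Allowing angular momenta on the right of (\ref{rel}) offers no escape. Let $G$ be connected and semisimple, without fixed vectors. Adjoin its Lie algebra $\mathfrak s$, acting on $M$ in the given way, and suppose only that $\tilde E=\RR1\oplus\mathfrak s\oplus M$ is a Lie algebra in which $\{x,y\}$ has constant term $\omega(x,y)$ for $x,y\in M$. Take a Levi subalgebra $\mathfrak l\supset\mathfrak s$. By Weyl's theorem, $\tilde E$ is the direct sum of the centraliser of $\mathfrak l$ and $\{\mathfrak l,\tilde E\}$. The second summand is $\mathfrak s$-stable and has no $\mathfrak s$-fixed vector, so it lies in $\mathfrak s\oplus M$. The nondegeneracy of $\omega$ then forces $\mathfrak l=\mathfrak s$. The radical of $\tilde E$ is therefore spanned by $1$ and elements $x+\mu(x)$, with $\mu:M\to\mathfrak s$ equivariant. These elements form a system with constant term $\omega$, to which Theorem \ref{T2} applies.

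\paragraph{One multiplet.}
I turn to the question of when $c$ itself must vanish. Let $G\subset O(d)$ be a closed subgroup acting irreducibly on $V=\RR^d$, with $d\geq2$. Take $M=V\oplus V$, with the constant terms of (\ref{heis}), and suppose $c\neq0$. As $\g$ is solvable, $\g'$ is a nonzero proper submodule of $M$. So $\g'$ and $M/\g'$ are both isomorphic to $V$.

Here $M$ is the only $G$-stable complement to $\RR1$ in $E$. Hence $\m\subset M$, and so $\m\subset\g'$. There are thus at most $d$ nonzero roots. They come in pairs $\pm\alpha$, because $\omega$ is nondegenerate and $\{E_\alpha,E_\beta\}\subset E_{\alpha+\beta}$ has no constant term unless $\alpha+\beta=0$. Their span therefore has dimension at most $d/2$. But this span is a subspace of $(M/\g')^*_\CC$ stable under $G$ and under complex conjugation, so its dimension is $0$ or $d$. It follows that there are no nonzero roots, and $\g$ is nilpotent.

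Now $c(M,\g')$ is a proper submodule of $\g'$, hence zero. So $\g'$ is central, and $\omega$ vanishes on it by (\ref{coc}). Choose a $G$-stable complement on which $\omega$ vanishes, as in (\ref{iso}). Let $X_i$ be a basis of it that transforms like the standard basis of $V$, and let $P_i$ be the dual basis of $\g'$. The system becomes
\begin{equation}\label{nf}
[X_i,X_j]=ig_{ijk}P_k,\qquad[X_i,P_j]=i\delta_{ij},\qquad[P_i,P_j]=0 ,
\end{equation}
and the only conditions for its consistency are
\begin{equation}\label{hook}
g_{ijk}=-g_{jik},\qquad g_{ijk}+g_{jki}+g_{kij}=0 .
\end{equation}
These define the kernel of the surjection $\Lambda^2V\otimes V\to\Lambda^3V$. If $\chi$ is the character of $V$, the space of invariant solutions has dimension
\begin{equation}\label{count}
\nu(G)=\frac13\int_G\big(\chi(\gamma)^3-\chi(\gamma^3)\big)\,d\gamma ,
\end{equation}
with $d\gamma$ the normalised Haar measure. Hence:

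\begin{theorem}\label{T3}
For an irreducible closed subgroup $G\subset O(d)$, $d\geq2$, the invariant systems with the constant terms of \emph{(\ref{heis})} are, up to covariant linear canonical transformations, exactly \emph{(\ref{nf})} with $g$ invariant and subject to \emph{(\ref{hook})}. Heisenberg's is the only one if and only if $\nu(G)=0$.
\end{theorem}

The canonical variables are explicit here: $\hat P_j=P_j$ and $\hat X_j=X_j-\frac13g_{ijk}P_iP_k$. The condition $\nu(G)=0$ is familiar from the theory of $3j$ symbols, where such a representation is called \emph{simple phase} (see Derome \cite{De}).

For $d\leq3$ the condition always holds. If $d=2$, then $g_{ijk}=\varepsilon_{ij}v_k$, and a nonzero $v$ would span a stable line. If $d=3$, then $g_{ijk}=\varepsilon_{ijl}T_{lk}$, with $T$ traceless and $\gamma T\gamma^{-1}=(\det\gamma)T$. A nonzero $T$ has a stable kernel and so is invertible. Taking determinants gives $\det\gamma=1$. Then $T$ commutes with $G$ and has a real eigenvalue, so it is scalar, hence zero. \emph{Thus the theorem of \cite{Us} needs only the twelve rotations of a tetrahedron, or any other irreducible group.}

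For $d=4$ the condition can fail. Let the twenty maps $k\mapsto ak+b$ of $\mathbb Z_5$, $a\neq0$, permute the coordinates of the vectors in $\RR^5$ with zero sum. The action is irreducible, since the group is doubly transitive. Its character is $4$ at the identity, $-1$ at the four nontrivial translations, and $0$ elsewhere. Cubing permutes the group, so (\ref{count}) gives $\nu=(64-4)/60=1$.

\paragraph{Several particles.}
Take $G=SO(3)$ and $N$ particles. Then $M=\RR^3\otimes R$, where $R$ is the $2N$-dimensional space of linear combinations of the vectors ${\bf X}^r$ and ${\bf P}^r$. Write $a_i$ for the components of $a\in R$. Isotropy leaves only
\begin{equation}\label{cur}
[a_i,b_j]=i\delta_{ij}\,\sigma(a,b)+i\varepsilon_{ijk}(ab)_k ,
\end{equation}
with $\sigma$ a nondegenerate skew form and $ab$ a commutative product on $R$. The Jacobi identity for $a_1,b_2,e_1$ gives $(ab)e=a(be)$. For $a_1,b_2,e_3$ it gives
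\begin{equation}\label{cyc}
\sigma(ab,e)+\sigma(be,a)+\sigma(ea,b)=0 .
\end{equation}
These two conditions suffice, since every other choice of indices is either trivial or obtained from these by a rotation. Equation (\ref{cyc}) is the usual cocycle condition for a current algebra; compare \cite[Theorem B]{FL}. The nilpotency of such algebras $R$ is known through their relation to Zinbiel algebras \cite{Ba,DT}. I derive it directly, with the exact bound.

If $e^2=e$, then (\ref{cyc}) gives $\sigma(e,b)=2\sigma(e,eb)$ for all $b$. Replacing $b$ by $eb$ shows that $\sigma(e,eb)=0$, whence $e=0$. In a finite-dimensional associative algebra without nonzero idempotents, every element is nilpotent.

Now fix $a\in R$ and $l\geq2$, and put $\theta_j=\sigma(a^j,a^{l-j})$ for $0<j<l$. Skew symmetry gives $\theta_{l-j}=-\theta_j$. Applied to $a^j,a^k,a^{l-j-k}$, equation (\ref{cyc}) gives $\theta_{j+k}=\theta_j+\theta_k$ for $j+k<l$. Hence $\theta_j=j\theta_1$ and $(l-1)\theta_1=-\theta_1$, so every $\theta_j$ is zero. Thus $\sigma$ vanishes on the span of the powers of $a$, which consequently has dimension at most $N$. The nonzero powers of a nilpotent element are linearly independent, so $a^{N+1}=0$. By polarisation, every product of $N+1$ elements is zero.

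This bound is attained. Take a basis $u_r,v_r$ with $1\leq r\leq N$, let symbols with other labels be zero, and put
\[
u_ru_s=u_{r+s},\qquad u_rv_s=v_{s-r},\qquad v_rv_s=0,\qquad\sigma(u_r,v_s)=r\delta_{rs},
\]
with $\sigma(u_r,u_s)=\sigma(v_r,v_s)=0$. The product is associative, and $u_1^N\neq0$. The only nontrivial instance of (\ref{cyc}) is that of $u_r,u_s,v_{r+s}$, where it reads $(r+s)-r-s=0$. With ${\bf X}^r=u_r$, ${\bf P}^r=v_r/r$, and the product scaled by a constant $\kappa\neq0$, the momenta commute and
\begin{equation}\label{model}
\begin{aligned}
{}[X^r_i,X^s_j]&=i\kappa\,\varepsilon_{ijk}X^{r+s}_k,\\
[X^r_i,P^s_j]&=i\delta_{rs}\delta_{ij}+i\kappa\,\frac{s-r}{s}\,\varepsilon_{ijk}P^{s-r}_k .
\end{aligned}
\end{equation}

For $N=2$ there is no other nonzero product. Indeed $R^3=0$, so $\sigma$ vanishes on $R^2$ by (\ref{cyc}), and $\dim R^2\leq2$. If $R^2$ were a line, say $ab=Q(a,b)z$, then (\ref{cyc}) would give $Q(a,a)\sigma(z,a)=0$ for all $a$. This is impossible for two nonzero polynomials. So $R^2$ is a Lagrangian plane, and the product is determined by $\sigma(ab,e)$ on a complementary Lagrangian plane. On a plane with area form $\Delta$, the tensors symmetric in $a,b$ with zero cyclic sum form a space of dimension $6-4=2$. They are the tensors $\ell(a)\Delta(b,e)+\ell(b)\Delta(a,e)$, with $\ell$ linear. The group $SL(2,\RR)$ of the plane is transitive on the nonzero $\ell$, and it extends to canonical transformations of $R$. To summarise:

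\begin{theorem}\label{T4}
The $SO(3)$-invariant systems for $N$ particles are exactly \emph{(\ref{cur})}, with a commutative associative product obeying \emph{(\ref{cyc})}. In each of them, every nested commutator of $N+1$ variables is a multiple of the identity, and $N+1$ cannot be lowered. Up to covariant linear canonical transformations, there is only Heisenberg's system for $N=1$, and exactly one more, namely \emph{(\ref{model})}, for $N=2$.
\end{theorem}

The case $N=1$ is Usera's theorem. For $N=2$, the system (\ref{model}) is realised by ${\bf X}^1=\hat{\bf X}^1+\frac\kappa2\,\hat{\bf X}^2\times\hat{\bf P}^1$, with the other variables unchanged. This is Amorim's algebra \cite{Am} in three dimensions, which is thereby shown to be the only one of its size.

\paragraph{Translations and boosts.}
So far only the rotations in the Galilei group have been used. Give the particles masses $m_r>0$, and require also invariance under ${\bf X}^r\mapsto{\bf X}^r+{\bf a}$ and ${\bf P}^r\mapsto{\bf P}^r+m_r{\bf v}$, with the standard constant terms. Split $R=R_{\rm cm}\oplus R_{\rm rel}$, where $R_{\rm cm}$ is spanned by $\sum m_r{\bf X}^r$ and $\sum{\bf P}^r$, and $R_{\rm rel}$ is its $\sigma$-orthogonal complement. The shifts leave commutators unchanged, and the variables they fix are those of $R_{\rm rel}$. The new requirement is therefore
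\[
R^2\subset R_{\rm rel}.
\]
For $N=2$ this excludes a nonzero product, because $R^2$ would be a Lagrangian plane while $R_{\rm rel}$ is a nondegenerate one. For $N\geq3$ it is met by placing (\ref{model}) on the $N-1$ relative pairs.

Finally, let the $N\geq2$ particles be identical, so that the masses are equal and the system is invariant under the permutation group $S_N$. Then $R_{\rm rel}=H\otimes\RR^2$, where $H$ is the absolutely irreducible module of vectors in $\RR^N$ with zero sum. Three kinds of products have to be examined.

First, the relative variables form a system of their own, to which Theorem \ref{T3} applies with $V=\RR^3\otimes H$ and the group $SO(3)\times S_N$. The invariant trilinear forms on $\RR^N$ are spanned by $\sum_rx_ry_rz_r$ and by forms with a factor $\sum x_r$, $\sum y_r$ or $\sum z_r$. Those on $H$ are therefore symmetric, and those on $V$ are totally skew. No nonzero such form satisfies (\ref{hook}), so $R_{\rm rel}^2=0$.

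Second, let $e\in R_{\rm cm}$. Multiplication by $e$ commutes with $S_N$, so it acts on $R_{\rm rel}$ as $1\otimes T$ for a nilpotent $2\times2$ matrix $T$. For $a,b\in R_{\rm rel}$, equation (\ref{cyc}) now reads $\sigma(ea,b)=\sigma(a,eb)$. This gives $\Delta(Tw,w)=0$ for every $w\in\RR^2$. So $T$ is scalar, hence zero.

Third, $R_{\rm cm}^2$ consists of $S_N$-fixed elements of $R_{\rm rel}$, and so vanishes. Thus:

\begin{theorem}\label{T5}
For any number of identical particles in three dimensions, Heisenberg's is the only system with the standard constant terms that is invariant under rotations, translations and boosts. For $N$ distinguishable particles the same holds if and only if $N\leq2$.
\end{theorem}

\section{Final remarks}

By Theorem \ref{T2}, an isotropic first-order model has the same algebra of observables as ordinary quantum mechanics, with the same action of the symmetry group. Such a model may still make different predictions, since a Hamiltonian that is simple in the $Z_a$ need not be simple in the $\hat Z_a$. But the whole difference lies in which polynomials one calls position, momentum and energy. The statement is algebraic. Through the Schr\"odinger representation it realises the $Z_a$ as symmetric differential operators with polynomial coefficients, and I have not discussed their self-adjoint extensions.

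The standing hypotheses cannot simply be dropped. Without an invertible $\omega$, the relations of angular momentum are a counterexample to Theorem \ref{T2}. With quadratic terms, Snyder's algebra is one. There $[X_i,P_j]=i(\delta_{ij}+\beta P_iP_j)$, and $1+\beta{\bf P}^2$ generates a proper two-sided ideal. With infinitely many variables, the nilpotency in Theorem \ref{T4} is lost. The algebra $R=C_c^\infty(\RR)$ with $\sigma(f,h)=\int fh'$ satisfies (\ref{cyc}), and gives the familiar current algebra with a Schwinger term.

Lastly, \cite{Us} ends by suggesting a version of (\ref{nf}) for multiplets of fields, while doubting that it can easily be made consistent and nonzero. In its local form, smeared with test functions, the momenta commute and
\[
[\varphi_a(f),\varphi_b(h)]=ig_{abe}\,\pi_e(fh),\qquad[\varphi_a(f),\pi_b(h)]=i\delta_{ab}\int fh .
\]
The only nontrivial Jacobi identity is that of three $\varphi$'s, and it is again (\ref{hook}). These relations therefore have a nonzero invariant solution exactly when $\nu(G)>0$. The smallest irreducible multiplet that admits one has four real components, and for the group of order twenty above there is a single coupling constant.

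\end{document}
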